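\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\syp}{\mathfrak{sp}}
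\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Parallel torsion and non-negative curvature]{Metric connections with
parallel skew-symmetric torsion and non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C25, 53C29, 53C30}
\keywords{Parallel torsion, Casimir operator, isotropic curvature, naturally
reductive spaces, nearly K\"ahler manifolds, $\mathrm{G}_2$-structures}

\begin{abstract}
We determine the structure of compact Riemannian manifolds carrying a metric
connection with parallel skew-symmetric torsion and non-negative complex
sectional curvature. Up to a Euclidean factor, the universal covering is
diffeomorphic to a torus quotient of a product of odd-dimensional spheres and
a homogeneous space. If the geometry is indecomposable, of dimension at least
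four, with non-zero torsion and constant scalar curvature, then non-negative
isotropic curvature already forces it to be locally naturally reductive. Both
proofs use the Casimir operator of the connection on differential forms. As an
application, we characterize the normal homogeneous nearly K\"ahler
$6$-manifolds and nearly parallel $\mathrm{G}_2$-manifolds by a negative lower
bound on their Riemannian isotropic curvature.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Symmetric spaces of compact type are almost determined by the sign of their
curvature. A compact, simply connected Riemannian manifold with non-negative
curvature operator, or more generally with non-negative complex sectional
curvature, is diffeomorphic to a symmetric space. This is the outcome of work
by Gallot and Meyer, Hamilton, Mok, B\"ohm and Wilking, and Brendle and Schoen
(see \cite{GM}, \cite{Mo}, \cite{BW}, \cite{BS}). For Einstein metrics the
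conclusion is isometric: extending a theorem of Tachibana \cite{Ta}, Brendle
\cite{Br} proved that a compact Einstein manifold with non-negative isotropic
curvature is locally symmetric. Most normal homogeneous spaces violate these
conditions. For them, it is the canonical connection that has non-negative
curvature operator, and this connection has parallel skew-symmetric torsion.
Goette \cite{Go} singled out the class of all manifolds with such a connection
in his work on scalar curvature estimates. It contains non-homogeneous
examples, and we ask how far they can be from homogeneous spaces.

\smallskip\noindent
We answer this question by extending both Riemannian theorems to triples
$(M^n,g,\nabla)$ with parallel skew-symmetric torsion $\T$, in all dimensions
and for arbitrary holonomy. If $M^n$ is compact and simply connected and
$\nabla$ has non-negative complex sectional curvature, then there is a
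diffeomorphism
\[
M^n \ \cong \ \big(S^{2m_1+1}\times\dots\times S^{2m_k+1}\times G/H\big)
\big/\, T^b ,
\]
where the torus acts freely, by weighted Hopf rotations on the spheres and
isometrically on $G/H$ (Theorem~\ref{structure}). The quotient cannot be
avoided. The isometric result requires less than its Riemannian model. If the
triple is compact and indecomposable, $\T\neq0$ and $n\geq4$, then non-negative
isotropic curvature and \emph{constant scalar curvature} imply that it is
locally naturally reductive (Theorem~\ref{rigidity}). For nearly K\"ahler
$6$-manifolds and nearly parallel $\mathrm{G}_2$-manifolds this becomes a
statement about the Levi-Civita connection. With $\Ric^g=(n-1)g$, the normal
homogeneous ones are exactly those whose isotropic curvature is at least $-1/2$
and $-1/3$, respectively. Our method does not reach non-negative
\emph{sectional} curvature. In particular, we do not decide whether a
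positively curved nearly K\"ahler $6$-manifold is homogeneous.

\smallskip\noindent
The tool is the Casimir operator, introduced on spinors by Agricola and
Friedrich \cite{AF} and studied on all associated bundles by Semmelmann and
Weingart \cite{SW}. On differential forms it is chain homotopic to zero, by a
special case of a Weitzenb\"ock formula of Elworthy, Le Jan and Li \cite{ELL}.
This yields parallel representatives of cohomology classes as well as an
elliptic equation for the curvature. Our treatment of that equation follows
Brendle \cite{Br}, with Wilking's Lie algebraic positivity argument \cite{Wi2}
applied to each simple ideal of the holonomy algebra. The comparison of the
curvature of $\nabla$ with Riemannian curvature tensors goes back to Cleyton
and Swann \cite{CS}, and the local submersions attached to parallel torsion are
described in \cite{CMS} and \cite{MS}. Related rigidity theorems for
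torsion-free special holonomy can be found in \cite{Gr} and \cite{PW}.

\section{An overview of curvature identities and classification results}
\label{overview}\noindent
By a \emph{triple} $(M^n,g,\nabla)$ we mean a connected Riemannian manifold
with a connection $\nabla_XY=\nabla^g_XY+\frac12\T(X,Y)$, where
$g(\T(X,Y),Z)=\T(X,Y,Z)$ is a $\nabla$-parallel $3$-form. The word
\emph{parallel} refers to $\nabla$, and $\h\subset\so(n)$ is the holonomy
algebra of $\nabla$. We identify vectors with $1$-forms, and a $2$-form
$\omega$ with the endomorphism $X\mapsto X\hk\omega$. Its action on tensors is
written $\omega_*$. If $e_1,\dots,e_n$ is an orthonormal basis, the forms
$e_i\wedge e_j$, $i<j$, are orthonormal. Scalar products are extended complex
bilinearly. The curvature operator $\RR$ is defined by
\[
R^\nabla(X,Y)\ =\ -\,\RR(X\wedge Y)_* \, ,
\]
so that the Riemannian curvature operator $\RR^g$ of the unit sphere is the
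identity. We recall some standard facts (see \cite{FI}). The operator $\RR$ is
symmetric, hence a section of $S^2\h$. The difference $\RR-\RR^g$ and the
cyclic sum of $R^\nabla(X,Y)Z$ are quadratic expressions in $\T$. For
orthonormal $X,Y$, the Riemannian sectional curvature is
\begin{equation}\label{sec}
K(X,Y)\ =\ \la\RR(X\wedge Y),X\wedge Y\ra+\tfrac14\,\|\T(X,Y)\|^2 .
\end{equation}
In particular, $\Scal^g=\Scal+\frac32\|\T\|^2$, where $\Ric$ and $\Scal$ denote
the Ricci and scalar curvature of $\nabla$. If $\nabla\RR=0$, the triple is
locally a naturally reductive space with its canonical connection. Its
transvection algebra is $\h\oplus\R^n$, with brackets
\begin{equation}\label{bracket}
[\omega,X]\ =\ \omega X,\qquad [X,Y]\ =\ \RR(X\wedge Y)-\T(X,Y).
\end{equation}

\begin{dfn}
A non-zero complex $2$-form $v=z\wedge w$ is an \emph{isotropic plane} if
$\la z,z\ra=\la z,w\ra=\la w,w\ra=0$. The connection has \emph{non-negative
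complex sectional curvature} if $\la\RR v,\bar v\ra\geq0$ for all
$v=z\wedge w$, and \emph{non-negative isotropic curvature} if this holds for
all isotropic planes. The triple is \emph{decomposable} if there is a
non-trivial orthogonal $\h$-invariant splitting $\R^n=V\oplus V'$ with
$\T\in\Lambda^3V\oplus\Lambda^3V'$.
\end{dfn}

\noindent
Such a splitting is also preserved by $\nabla^g$. A complete, simply connected
triple is therefore a product of indecomposable ones, and a triple with locally
irreducible metric is indecomposable.

We shall quote four theorems. Denote by $\KK(\h)\subset S^2\h$ the space of
tensors satisfying the Riemannian first Bianchi identity, and by
$\KK^1(\h)\subset\R^n\otimes\KK(\h)$ the space of tensors satisfying the
Riemannian second Bianchi identity.

\begin{thm}[{Berger; see \cite{Be1} and \cite[Ch.~10]{Bes}}]\label{berger}
Let $\h\subset\so(n)$ be a subalgebra. The ideal spanned by the images of all
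elements of $\KK(\h)$ is a direct sum of ideals $\bb_\alpha$. They act
irreducibly on mutually orthogonal $\h$-invariant subspaces $V_\alpha$ and
trivially on $V_\alpha^\perp$, and $\KK(\h)=\bigoplus\KK(\bb_\alpha)$. If
$\KK^1(\bb_\alpha)\neq0$, then $\bb_\alpha$ is one of the following algebras in
its standard representation:
\begin{enumerate}
\item $\so(m)$, $m\geq3$;
\item $\un(m)$, $m\geq1$;
\item $\su(m)$, $\syp(m)$, $\syp(m)\oplus\syp(1)$ with $m\geq2$, $\g_2$ or
$\mathfrak{spin}(7)$.
\end{enumerate}
In the third case all elements of $\KK(\bb_\alpha)$ are Einstein on $V_\alpha$.
\end{thm}

\noindent
For a function $u$ on a Riemannian manifold we put
\[
E(u)\ :=\ |u|+\|du\|-\inf_{\|\xi\|\leq1}\mathrm{Hess}\,u(\xi,\xi)\ \geq\ 0 .
\]

\begin{thm}[{Bony; see \cite[Prop.~4]{BS}}]\label{bony}
Let $X_1,\dots,X_r$ be smooth vector fields and $u\geq0$ a smooth function with
$\sum X_jX_j u\leq C\,E(u)$ for a constant $C$. If a curve starts at a zero of
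$u$ and its velocity is a smooth linear combination of the $X_j$, then $u$
vanishes along the curve.
\end{thm}

\begin{thm}[{\cite[Thm 2 and the remarks following it]{BS}}]\label{riem}
A compact, simply connected Riemannian manifold with non-negative complex
sectional curvature is diffeomorphic to a symmetric space.
\end{thm}

\begin{thm}[{He and Sun \cite{HS1}, \cite{HS2}}]\label{hesun}
Let $S^{}$ be a compact, simply connected Sasakian manifold of dimension $2m+1$
with non-negative transverse bisectional curvature. If the transverse K\"ahler
structure is irreducible and not locally symmetric, then $S$ is a weighted
sphere. In particular, it is diffeomorphic to $S^{2m+1}\subset\C^{m+1}$ in such
a way that the Reeb flow becomes a weighted Hopf rotation
$(z_j)\mapsto(e^{ia_jt}z_j)$, $a_j>0$.
\end{thm}

\section{The Casimir operator on differential forms}\noindent
Let $\omega_a$ be an orthonormal basis of $\h$. An element $B\in S^2\h$ acts on
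every representation of $\h$ by
\[
q(B)\ :=\ -\sum_a(\omega_a)_*(B\omega_a)_* \, .
\]

\begin{dfn}
The \emph{Casimir operator} on a bundle associated with the holonomy bundle of
$\nabla$ is $\Omega:=\nabla^*\nabla+q(\RR)$.
\end{dfn}

\begin{NB}
This is the standard Laplace operator of \cite{SW}. On spinors it equals
$\nabla^*\nabla+\frac18(2\,d\T+\Scal)$, the operator of \cite{AF}. It is
elliptic and formally self-adjoint, and it annihilates parallel sections. Since
$\nabla_XX=\nabla^g_XX$, we have $\nabla^*\nabla=-\sum\nabla^2_{e_i,e_i}$.
\end{NB}

\noindent
On forms with values in an associated bundle, the exterior covariant derivative
is
\[
d\ =\ d^\nabla+A,\qquad d^\nabla:=\sum_i e_i\wedge\nabla_{e_i},\qquad
A:=\sum_i(e_i\hk\T)\wedge(e_i\hk\,\cdot\,).
\]
For a $2$-form $\beta$ we have $A\beta=\beta_*\T$, so $A$ vanishes on $\h$. We
put $\delta^\nabla:=-\sum e_i\hk\nabla_{e_i}$.

\begin{prop}\label{homotopy}
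On forms with values in an associated bundle,
\[
d\,\delta^\nabla+\delta^\nabla d\ =\ \nabla^*\nabla-
\sum_a(\omega_a)_*^{\Lambda}\,(\RR\omega_a)_* \, ,
\]
where $(\omega_a)_*^\Lambda$ acts on the form factor only. On ordinary forms,
$\Omega=d\,\delta^\nabla+\delta^\nabla d$.
\end{prop}

\begin{proof}
Write $\varepsilon_i=e_i\wedge$ and $\iota_i=e_i\hk$. The anticommutator of $A$
and $\iota_k$ is a derivation of degree zero. Evaluating it on $1$-forms, we
see that it equals $-(e_k\hk\T)_*$. Since $A$ is parallel,
\[
A\,\delta^\nabla+\delta^\nabla A\ =\ \sum_k(e_k\hk\T)_*^\Lambda\,\nabla_{e_k}
\ =\ \sum_{i,j}\varepsilon_j\iota_i\,\nabla_{\T(e_i,e_j)} .
\]
On the other hand, the Ricci identity gives
\begin{align*}
d^\nabla\delta^\nabla+\delta^\nabla d^\nabla
&=\nabla^*\nabla+\sum_{i,j}\varepsilon_j\iota_i
\big(\nabla^2_{e_i,e_j}-\nabla^2_{e_j,e_i}\big)\\
&=\nabla^*\nabla+\sum_{i,j}\varepsilon_j\iota_i
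\big(R^\nabla(e_i,e_j)-\nabla_{\T(e_i,e_j)}\big).
\end{align*}
In the sum the first order terms cancel. It remains to insert
$\varepsilon_j\iota_i-\varepsilon_i\iota_j=(e_i\wedge e_j)_*^\Lambda$.
\end{proof}

\begin{thm}\label{hodge}
For a compact triple, the kernel of $\Omega$ is a finite-dimensional subcomplex
of the de Rham complex, and the inclusion induces an isomorphism in cohomology.
\end{thm}

\begin{proof}
By Proposition~\ref{homotopy}, $\Omega$ commutes with $d$. Hence the de Rham
complex is the direct sum of the subcomplexes $\mathrm{Ker}(\Omega)$ and
$\mathrm{Im}(\Omega)$. On the cohomology of the second summand $\Omega$ acts
invertibly. It also acts by zero, being homotopic to zero on the whole complex.
So this cohomology vanishes.
\end{proof}

\noindent
On $1$-forms, $q(\RR)=\Ric$. For a $2$-form $\beta$, choose a maximal torus of
$\so(n)$ containing it, with roots $\gamma$ and unit root vectors $v_\gamma$.
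Then
\begin{equation}\label{roots}
\la q(\RR)\beta,\beta\ra\ =\ -\,\tr(\RR\circ\ad_\beta^2)\ =\
\sum_\gamma|\gamma(\beta)|^2\,\la\RR v_\gamma,\bar v_\gamma\ra .
\end{equation}
All root vectors of $\so(n)$ are of the form $z\wedge w$. Integrating
$\la\Omega\beta,\beta\ra$ and using Theorem~\ref{hodge}, we obtain:

\begin{prop}\label{parallelforms}
Let $(M^n,g,\nabla)$ be compact with non-negative complex sectional curvature.
Then every class in $H^2(M^n;\R)$ contains a parallel form, and every exact
parallel $2$-form is the differential of a parallel $1$-form. If $\RR\geq0$,
the parallel forms compute the real cohomology in all degrees.
\end{prop}

\section{The Casimir operator and the curvature tensor}\label{sec-rig}
\noindent
In this section the triple is compact. We only need the following part of the
non-negativity of the isotropic curvature:
\begin{equation}\label{I}
\la\RR v,\bar v\ra\ \geq\ 0\quad\text{for all isotropic planes }v\in\h^\C .
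\end{equation}
Since $\T$ is parallel, $\nabla_X\RR$ belongs to $\KK(\h)$. As an $\h$-valued
$2$-form, $\RR$ satisfies the Bianchi identity $d\RR=0$. Moreover $A\RR=0$,
because $\RR$ lies in $\h\otimes\h$. Hence $d^\nabla\RR=0$, that is,
$\nabla\RR\in\KK^1(\h)$.

We apply Theorem~\ref{berger}. If $\bb_\alpha=\un(m)$, we denote the K\"ahler
form of $V_\alpha$ by $\phi_\alpha$, and by $J_\alpha$ when it is viewed as an
endomorphism. The full holonomy group permutes the spaces $V_\alpha$, the forms
$\pm\phi_\alpha$ and the simple ideals of $\h$. After passing to a finite
covering, we may assume that all of them are parallel.

Let $\RR_\alpha$ be the orthogonal projection of $\RR$ onto $\KK(\bb_\alpha)$,
with Ricci tensor $\Ric_\alpha$ and scalar curvature $s_\alpha$. Then
$\RR-\sum\RR_\alpha$ is parallel. The second Bianchi identity for
$X\perp V_\alpha$ and $Y,Z\in V_\alpha$ gives
\begin{equation}\label{blocks}
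\nabla_X\RR_\alpha\ =\ 0\qquad\text{for }X\perp V_\alpha .
\end{equation}
Thus $\nabla\RR_\alpha\in\KK^1(\bb_\alpha)$, and the usual contracted Bianchi
identities hold for $\RR_\alpha$. In particular,
$\mathrm{div}(\Ric_\alpha)=\frac12ds_\alpha$.

We prepare an algebraic lemma. Let $\kk$ be a simple ideal of $\h$. For
$B,B'\in S^2\kk$ define
\[
\la(B\#B')x,y\ra:=-\tfrac12\,\tr(\ad_x\,B\,\ad_y\,B'),\qquad Q(B):=B^2+B\#B .
\]
Denote by $Z_0\subset\kk^\C$ the set of unit root vectors of long roots, taken
for all maximal tori. The group $\exp(\kk)$ is transitive on $Z_0$. The cone
$\mathcal{C}=\R_+Z_0$ is the orbit of a highest weight vector under the
complexified group, so it is a connected complex submanifold spanning $\kk^\C$.
The lemma is a quantitative form of Wilking's argument \cite{Wi2}.

\begin{lem}\label{wilking}
There is a constant $C$ such that, for every $B\in S^2\kk$, the function
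$u(v)=\la Bv,\bar v\ra$ on $Z_0$ satisfies
$\la Q(B)v,\bar v\ra\geq-C\,\|B\|\,E(u)(v)$.
\end{lem}

\begin{proof}
The tangent space of $\mathcal{C}$ at $v$ is $U=\mathrm{Im}(\ad_v)$. The
complex Hessian at $v$ of the function
$\la Bw,\bar w\ra=\|w\|^2u(w/\|w\|)$ on $\mathcal{C}$ is the restriction of the
hermitian form $B$ to $U$. By the chain rule, $B+\epsilon\geq0$ on $U$ for
\[
\epsilon\ =\ \min\{C'E(u)(v),\ \|B\|\},
\]
where $C'$ depends only on $\kk$. As $B$ is real, $B+\epsilon\geq0$ on $\bar U$
as well. The hermitian adjoint of $\ad_v$ is $\ad_v^*=-\ad_{\bar v}$, and its
image is $\bar U$. Hence $\ad_v(B+\epsilon)\ad_v^*$ is a non-negative operator
with image in $U$, and
\[
\tr\big(\ad_v(B+\epsilon)\,\ad_v^*\,(B+\epsilon)\big)\ \geq\ 0 .
\]
This trace differs from $2\la(B\#B)v,\bar v\ra$ by at most a constant times
$\epsilon\|B\|$. Finally, $\la B^2v,\bar v\ra=\|Bv\|^2\geq0$.
\end{proof}

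\begin{prop}\label{block}
Assume \eqref{I}. If $\Ric_\alpha$ is parallel, then $\RR_\alpha$ is parallel.
\end{prop}

\begin{proof}
Let $W_\alpha$ be the orthogonal projection of $\RR_\alpha$ onto the Ricci-flat
tensors in $\KK(\bb_\alpha)$. By assumption $\RR_\alpha-W_\alpha$ is parallel,
and we shall prove that $W_\alpha=0$.

\smallskip\noindent
\emph{Reduction to a simple ideal.} For a Ricci-flat Riemannian curvature
tensor, the classical Weitzenb\"ock term on $2$-forms is
$q(W_\alpha)=-2W_\alpha$. The left-hand side is built from adjoint actions of
$\h$. So $W_\alpha$ vanishes on the centre of $\h$ and preserves every simple
ideal. Fix a simple ideal $\kk\subset\bb_\alpha$ and let $W$ be the restriction
of $W_\alpha$ to $\kk$. A parallel section of $S^2\h$ commutes with $\ad(\h)$,
hence it acts on $\kk$ by a constant. Therefore $\RR$ preserves $\kk$ and
\[
\RR|_\kk\ =\ W+a\,\Id,\qquad a\in\R .
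\]

For $B\in S^2\kk$, write $q_B$ for the action of $q(B)$ on $\kk$. Then
$q_W=-2W$ and $q_{\Id}=\kappa\,\Id$ with $\kappa>0$. From
$\tr(q_W)=\kappa\,\tr(W)$ we infer $\tr(W)=0$. Expanding the double
commutators, we find the action of $q(B)$ on $S^2\kk$:
\[
q(B)B'\ =\ q_B\circ B'+B'\circ q_B-4\,B\#B' .
\]
Taking $B'=\Id$ gives $q_B=2\,B\#\Id$, and in particular $W\#\Id=-W$. With
$c:=1+\kappa/2$ and any $t\in\R$, it follows that
\begin{equation}\label{algebra}
q(W)W=-4\,Q(W),\qquad q(\Id)W=4c\,W,\qquad Q(W+t\,\Id)=Q(W)+c\,t^2\,\Id .
\end{equation}

\smallskip\noindent
\emph{The differential equation.} The $\kk$-valued $2$-form
$F=\pr_\kk\circ\RR$ satisfies $dF=0$. Since $\Ric_\alpha$ is parallel, the
contracted Bianchi identity gives $\delta^\nabla F=0$. By
Proposition~\ref{homotopy},
\[
\nabla^*\nabla F\ =\ \sum_a(\omega_a)_*^\Lambda(\RR\omega_a)_*F .
\]
The tensor $F\in\kk\otimes\kk$ is symmetric. We exchange the two factors and
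add the resulting equation, which gives $2\nabla^*\nabla F+q(\RR)F=0$. The
complement of $\kk$ in $\h$ acts trivially on $F$, so \eqref{algebra} yields
\begin{equation}\label{pde}
-\nabla^*\nabla W\ =\ 2ca\,W-2\,Q(W).
\end{equation}

\smallskip\noindent
\emph{The long root vectors are isotropic planes.} Suppose that $W$ does not
vanish identically. By \eqref{algebra}, $2\kappa+4$ is an eigenvalue of the
Casimir element $q(\Id)$ on $\kk\otimes\kk$. Its largest eigenvalue there is
$2\kappa+2\|\theta\|^2$, where $\theta$ is the highest root. Hence
$\|\theta\|^2\geq2$, and the coroot $2\theta/\|\theta\|^2$ has squared length
at most $2$. The eigenvalues of the coroot on $\C^n$ come in pairs $\pm in_j$
with $n_j\in\Z$, and its squared length is $\sum n_j^2$. Under the subalgebra
$\mathfrak{sl}(2,\C)$ of $\theta$, the space $\C^n$ is therefore a sum of
trivial modules and at most two $2$-dimensional ones. So every $v\in Z_0$ is a
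skew-symmetric endomorphism of rank two with $v^2=0$. This means that $v$ is an
isotropic plane.

\smallskip\noindent
\emph{The maximum principle.} Let $Z\to M^n$ be the compact bundle with fibre
$Z_0$, and consider on it the function
\[
u(v)\ :=\ \la\RR v,\bar v\ra\ =\ \la Wv,\bar v\ra+a .
\]
It is non-negative by \eqref{I}. Its mean value on each fibre is $a$, by
Schur's lemma and $\tr(W)=0$. Its minimum $\mu$ thus satisfies
$0\leq\mu\leq a$. Put $B=W+(a-\mu)\,\Id$. Equations \eqref{pde} and
\eqref{algebra} give
\[
-\la(\nabla^*\nabla W)v,\bar v\ra\ =\
2ca\,(u-\mu)-2c\,\mu\,(a-\mu)-2\,\la Q(B)v,\bar v\ra .
\]
Up to a first order term, the left-hand side is $\sum X_jX_ju$, where the $X_j$
are the horizontal lifts of a local orthonormal frame. Now
Lemma~\ref{wilking} shows that $u-\mu$ satisfies the hypothesis of
Theorem~\ref{bony}. Its zero set is non-empty and invariant under parallel
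transport. The holonomy group contains $\exp(\kk)$, so it is transitive on the
fibres of $Z$. Hence $u$ is constant, and $u=a$.

At every point of $M^n$, the function $(w,w')\mapsto\la Ww,\bar w'\ra$ on
$\mathcal{C}\times\mathcal{C}$ now vanishes on the diagonal. It is holomorphic
in $w$ and antiholomorphic in $w'$, so it vanishes identically. As
$\mathcal{C}$ spans $\kk^\C$, we obtain $W=0$.
\end{proof}

\noindent
In the presence of torsion, only one kind of summand can escape this
proposition.

\begin{prop}\label{kaehlerblocks}
Assume \eqref{I}, and let the triple be indecomposable with $\T\neq0$ and
$n\geq4$. If $\RR_\alpha$ is not parallel, then $\bb_\alpha=\un(m)$ and
$s_\alpha$ is not constant.
\end{prop}

\begin{proof}
We go through the list of Theorem~\ref{berger}. In the first case, the
invariance of $\T$ under $\so(V_\alpha)$ forces
$\T\in\Lambda^3V_\alpha\oplus\Lambda^3V_\alpha^\perp$. By indecomposability
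$V_\alpha=\R^n$. Then $\T=0$ or $n=3$, which is excluded. In the third case,
$\Ric_\alpha$ is a multiple of $g|_{V_\alpha}$. The identity
$\mathrm{div}(\Ric_\alpha)=\frac12ds_\alpha$ shows that it is parallel, and
Proposition~\ref{block} applies.

Finally, let $\bb_\alpha=\un(m)$ and suppose that $s_\alpha$ is constant. The
Ricci form
\[
\rho\ =\ \RR_\alpha(\phi_\alpha)\ =\ \Ric_\alpha(J_\alpha\,\cdot,\cdot)
\]
is a section of $\un(m)\subset\h$, so $A\rho=0$. The second Bianchi identity
gives $d^\nabla\rho=0$ and
$\delta^\nabla\rho=\frac12ds_\alpha\circ J_\alpha=0$. Hence $\Omega\rho=0$ by
Proposition~\ref{homotopy}. Since $\un(m)$ is an ideal of $\h$ and $\RR$
vanishes on $\h^\perp$, only the root vectors of $\su(m)$ contribute to
$\tr(\RR\circ\ad_\rho^2)$ in \eqref{roots}. They are isotropic planes in
$\h^\C$, so $\la q(\RR)\rho,\rho\ra\geq0$. Integration shows that $\rho$ is
parallel, and Proposition~\ref{block} applies again.
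\end{proof}

\noindent
By \eqref{blocks}, $\Scal$ is constant if and only if all $s_\alpha$ are, and
$\Ric$ is parallel if and only if all $\Ric_\alpha$ are. We have therefore
proved our first main result.

\begin{thm}\label{rigidity}
Let $(M^n,g,\nabla)$ be a compact triple with non-negative isotropic curvature,
or more generally one satisfying \eqref{I}. Suppose that one of the following
conditions holds:
\begin{enumerate}
\item the triple is indecomposable, $\T\neq0$, $n\geq4$, and the scalar
curvature is constant;
\item the Ricci tensor of $\nabla$ is parallel.
\end{enumerate}
Then $\nabla\RR=0$. The universal covering is a naturally reductive space, and
$\nabla$ is its canonical connection.
\end{thm}

\begin{NB}
For $\T=0$ and $g$ Einstein, the second case is Brendle's theorem. The second
condition also holds whenever $\nabla$ admits a non-trivial parallel spinor
$\psi$, since $2\,\Ric(X)\cdot\psi=(X\hk d\T)\cdot\psi$ (see \cite{FI}). The
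first case fails for $\T=0$, as metrics of constant scalar curvature near a
round metric show.
\end{NB}

\begin{NB}\label{normal}
If $\RR\geq0$ in Theorem~\ref{rigidity}, the space is normal homogeneous.
Indeed, the image of the parallel operator $\RR$ is all of $\h$, and
$\RR^{-1}\oplus g$ is a positive definite invariant scalar product on the Lie
algebra \eqref{bracket}. Conversely, the canonical connection of a normal
homogeneous space satisfies $\RR\geq0$ (see \cite{Go}).
\end{NB}

\section{Triples with non-negative complex sectional curvature}\noindent
We now drop the assumption on the scalar curvature. Let $(M^n,g,\nabla)$ be
compact and simply connected with non-negative complex sectional curvature. We
first suppose that it is indecomposable, $\T\neq0$ and $n\geq4$. Our aim is to
split a torus bundle over $M^n$ as a Riemannian product.

Number the non-parallel summands $\RR_1,\dots,\RR_k$, and put
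$V=V_1\oplus\dots\oplus V_k$ and $V_0=V^\perp$. By
Proposition~\ref{kaehlerblocks} and \eqref{blocks},
\begin{equation}\label{V0}
\bb_\alpha=\un(m_\alpha)\quad(1\leq\alpha\leq k),\qquad
\nabla_X\RR=0\quad\text{for }X\in V_0 .
\end{equation}
The $\un(m_\alpha)$-invariant forms on $V_\alpha$ are the polynomials in
$\phi_\alpha$. Hence parallel vectors lie in $V_0$, every parallel $2$-form is
of the shape $\beta=\sum f_\alpha\phi_\alpha+\beta_0$ with constants $f_\alpha$
and $\beta_0\in\Lambda^2V_0$, and
\[
\T\ =\ \sum_{\alpha=1}^k\xi_\alpha\wedge\phi_\alpha+\T_0,\qquad
\T_0\in\Lambda^3V_0,
\]
with parallel vector fields $\xi_\alpha$. The forms $\phi_\alpha$ are closed,
since they lie in $\h$. For a parallel $2$-form $\beta$ we have
$d\beta=\beta_*\T=\sum(\beta\xi_\alpha)\wedge\phi_\alpha+\beta_*\T_0$.
Consequently,
\begin{equation}\label{kill}
\xi_\alpha\hk\beta\ =\ 0\qquad\text{for every closed parallel $2$-form }\beta .
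\end{equation}

Let $b=b_2(M^n)$, and let $P\to M^n$ be a principal $T^b$-bundle whose Chern
classes form a basis of $H^2(M^n;\Z)$. The homotopy sequence shows that $P$ is
simply connected. By Proposition~\ref{parallelforms}, there is a connection
form $(\zeta_1,\dots,\zeta_b)$ with parallel curvature forms $d\zeta_j$. The
same proposition provides constants $c_{\alpha j}$ and parallel $1$-forms
$v_\alpha$ such that
\[
\theta_\alpha\ :=\ v_\alpha+\sum_jc_{\alpha j}\,\zeta_j
\qquad\text{satisfies}\qquad d\theta_\alpha=\phi_\alpha .
\]
We write $TP=V\oplus V_0\oplus\R^b$, where $\R^b$ is spanned by the fundamental
vector fields $\partial_j$. The pull-back of $\nabla$ and the trivial
connection on $\R^b$ define a linear connection $\tilde\nabla$ on $P$. It
preserves the metric $g_P=g+\sum\zeta_j^2$ and the forms $\theta_\alpha$, and
it has parallel torsion
\[
\tilde\T(X,Y)\ =\ \T(X,Y)+\sum_jd\zeta_j(X,Y)\,\partial_j .
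\]
Define constants $f_{j\alpha}$ by
$d\zeta_j|_{V_\alpha}=f_{j\alpha}\phi_\alpha$, and introduce the
$\tilde\nabla$-parallel vector fields
$Z_\alpha:=\xi_\alpha+\sum_jf_{j\alpha}\partial_j$. Then
\begin{equation}\label{TVV}
\tilde\T(X,Y)\ =\ \sum_\alpha\phi_\alpha(X,Y)\,Z_\alpha\qquad
\text{for }X,Y\in V .
\end{equation}
Since $\phi_\beta=d\theta_\beta=\theta_\beta\circ\tilde\T$, we conclude that
$\theta_\beta(Z_\alpha)=\delta_{\alpha\beta}$. This gives a
$\tilde\nabla$-parallel splitting $TP=D_0\oplus D_1\oplus\dots\oplus D_k$,
where
\[
D_\alpha:=V_\alpha\oplus\R Z_\alpha,\qquad
D_0:=(V_0\oplus\R^b)\cap\bigcap_\alpha\mathrm{Ker}(\theta_\alpha).
\]
Let $p$ be the $g_P$-orthogonal projection with kernel
$D=D_1\oplus\dots\oplus D_k$, and put
\[
g_\alpha:=g|_{V_\alpha}+4\,\theta_\alpha^2\quad(1\leq\alpha\leq k),\qquad
g_0:=g_P(p\,\cdot,p\,\cdot).
\]
These tensors are $\tilde\nabla$-parallel and positive semi-definite. For
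$0\leq\alpha\leq k$, the kernel of $g_\alpha$ is the sum of all $D_\beta$ with
$\beta\neq\alpha$.

\begin{lem}\label{split}
With the metric $g_0+g_1+\dots+g_k$, the manifold $P$ is a Riemannian product
$N\times S_1\times\dots\times S_k$ whose factors are tangent to
$D_0,D_1,\dots,D_k$.
\end{lem}

\begin{proof}
If $X$ is a section of the kernel of $g_\alpha$, or if $\tilde\nabla X=0$, then
\[
(\mathcal{L}_Xg_\alpha)(Y,Y)\ =\ 2\,g_\alpha(\tilde\T(X,Y),Y).
\]
We check that this vanishes for $X$ in the kernel. Let $\alpha\geq1$, and
suppose only that $X$ has no component in $V_\alpha$. Then the
$V_\alpha$-component of $\tilde\T(X,Y)$ is $g(\xi_\alpha,X)J_\alpha Y$, which
is orthogonal to $Y$, and
$\theta_\alpha(\tilde\T(X,Y))=\phi_\alpha(X,Y)=0$.

For $\alpha=0$ there are two cases. If $X\in V$, then $\tilde\T(X,Y)\in D$ for
all $Y$. For $Y\in V$ this is \eqref{TVV}, and for $Y\in V_0\oplus\R^b$ the
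vector $\tilde\T(X,Y)$ lies in $V$. If $X=Z_\beta$, then by \eqref{kill} the
map $\tilde\T(Z_\beta,\cdot)$ is the skew-symmetric endomorphism given by the
closed parallel $2$-form $d\xi_\beta=\xi_\beta\hk\T$. It preserves $V$ and,
again by \eqref{kill}, annihilates $Z_1,\dots,Z_k$. So it commutes with $p$,
and $g_0(\tilde\T(Z_\beta,Y),Y)=0$.

It follows that the kernel of each $g_\alpha$ is integrable, and that
$g_\alpha$ is locally the pull-back of a metric on the space of leaves. Hence
$P$ is locally a Riemannian product. It is compact and simply connected, and de
Rham's theorem applies.
\end{proof}

\begin{lem}\label{factors}
The factor $N$ is homogeneous. Each $S_\alpha$ is a weighted sphere with Reeb
field $Z_\alpha/2$.
\end{lem}

\begin{proof}
The distribution $V_0\oplus\R^b$ is $\tilde\nabla$-parallel and closed under
$\tilde\T$. It is therefore integrable, and $\tilde\nabla$ restricts to its
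leaves. By \eqref{V0}, the restricted connection has parallel torsion and
parallel curvature. Any two points of a leaf $L$ are thus related by a local
affine map whose differential is a parallel transport
(see \cite[Ch.~VI, Thm 7.4]{KN}). Such a map preserves $g_0|_L$. The projection
$L\to N$ is a submersion, and $g_0|_L$ is the pull-back of the metric of $N$.
So these maps descend to local isometries of $N$. The images of the leaves are
open and cover the connected manifold $N$. Hence $N$ is locally homogeneous.
Being compact and simply connected, it is homogeneous (see \cite{Si}).

Let $\alpha\geq1$. The form $\theta_\alpha$ descends to $S_\alpha$, since it
and its differential $\phi_\alpha$ annihilate the kernel of $g_\alpha$. The
proof of Lemma~\ref{split} shows that $Z_\alpha$ is a Killing field of
$g_\alpha$. The connection
\[
\nabla^t_X\ :=\ \nabla_X-g(\xi_\alpha,X)\,J_\alpha
\]
on $V_\alpha$ is metric and transversally torsion-free, so it is the transverse
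Levi-Civita connection. It preserves $J_\alpha$. Therefore
$(S_\alpha,g_\alpha,2\theta_\alpha)$ is Sasakian. Since
$d\xi_\alpha=\|\xi_\alpha\|^2\phi_\alpha$ on $V_\alpha$, the transverse
curvature operator satisfies
\[
\la\RR^tv,\bar v\ra\ =\ \la\RR v,\bar v\ra+
\|\xi_\alpha\|^2\,|\la\phi_\alpha,v\ra|^2,\qquad v\in\Lambda^2V_\alpha^\C .
\]
So the transverse bisectional curvature is non-negative. The transverse scalar
curvature differs from $s_\alpha$ by a constant, and is not constant by
Proposition~\ref{kaehlerblocks}. Finally, $\nabla^t$ and $\nabla$ differ by a
central term, so the transverse holonomy algebra contains $\su(m_\alpha)$. The
transverse structure is thus irreducible and not locally symmetric, and
Theorem~\ref{hesun} applies.
\end{proof}

\noindent
The torus $T^b$ preserves all tensors $g_\alpha$, so it acts isometrically on
each factor. The component of $\partial_j$ along $S_\alpha$ is
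$\theta_\alpha(\partial_j)Z_\alpha=c_{\alpha j}Z_\alpha$. Hence $T^b$ acts on
$S_\alpha$ through the Reeb flow. This describes $M^n=P/T^b$.

It remains to remove our initial assumptions. A compact, simply connected
triple is a product of indecomposable ones. A factor with $\T=0$ is
diffeomorphic to a symmetric space by Theorem~\ref{riem}. The same holds for a
$3$-dimensional factor, since \eqref{sec} gives $\RR^g\geq0$ in this dimension.
We include these factors in the homogeneous space. For an arbitrary compact
triple with non-negative complex sectional curvature, \eqref{sec} yields
$\Ric^g(X,X)\geq\frac12\|X\hk\T\|^2$. By the Cheeger--Gromoll theorem, the
universal covering is the Riemannian product of $\R^l$ and a compact manifold.
The inequality gives $X\hk\T=0$ along $\R^l$, so this is a product of triples.
Altogether we obtain our second main result.

\begin{thm}\label{structure}
Let $(M^n,g)$ be a compact Riemannian manifold admitting a metric connection
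with parallel skew-symmetric torsion and non-negative complex sectional
curvature. Then its universal covering is diffeomorphic to
\[
\R^l\times\big(S^{2m_1+1}\times\dots\times S^{2m_k+1}\times G/H\big)
\big/\,T^b,\qquad l,k,b\geq0 .
\]
Here $G/H$ is a compact, simply connected Riemannian homogeneous space. The
torus acts freely on the product, isometrically on $G/H$, and on each sphere
either trivially or through a weighted Hopf circle action.
\end{thm}

\noindent
In particular, the compact factor is a biquotient, and therefore rationally
elliptic.

\begin{exa}
The manifold need not be diffeomorphic to a homogeneous space. Let $M^5$ be the
quotient of $S^3\times S^3$ by the circle with weights $(1,2,-1,-1)$. It is a
Sasakian join (see \cite{BGO}), with transverse K\"ahler structure a product
metric on $\C\mathrm{P}^1_{(1,2)}\times\C\mathrm{P}^1$. We choose both factors
with positive Gaussian curvatures $K_1,K_2$, and denote their area forms by
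$\phi_1,\phi_2$. The characteristic connection has parallel torsion
$\eta\wedge d\eta$ and curvature operator
\[
\RR\ =\ K_1\,\phi_1\otimes\phi_1+K_2\,\phi_2\otimes\phi_2-
4\,(\phi_1+\phi_2)\otimes(\phi_1+\phi_2).
\]
After a transverse homothety we have $K_1,K_2\geq8$, and then $\RR\geq0$. The
manifold $M^5$ is the non-trivial $S^3$-bundle over $S^2$. The only compact,
simply connected homogeneous $5$-manifolds are $S^5$, $S^2\times S^3$ and
$\mathrm{SU}(3)/\mathrm{SO}(3)$.
\end{exa}

\section{Nearly K\"ahler $6$-manifolds and nearly parallel
$\mathrm{G}_2$-manifolds}\noindent
Let $M^n$ be a compact, simply connected, strict nearly K\"ahler manifold
($n=6$) or nearly parallel $\mathrm{G}_2$-manifold ($n=7$), normalized by
$\Ric^g=(n-1)g$. It carries a real Killing spinor $\psi$, with isotropy algebra
$\g=\su(3)$ or $\g=\g_2$. The characteristic connection preserves $\psi$. Its
torsion is parallel and $\g$-invariant, the forms $X\hk\T$ are orthogonal to
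$\g$, and $\|\T\|^2$ equals $4$ or $28/9$, respectively (see \cite{FI},
\cite{AF}).

The integrability condition for $\psi$ says that the Weyl tensor
$W=\RR^g-\Id$ belongs to $S^2\g$. Hence $\RR-W$ is a $\g$-invariant element of
$S^2\g$. Comparing scalar curvatures, we find
\begin{equation}\label{special}
\RR\ =\ W+a\,\pr_\g,\qquad a=\tfrac32\ \ (n=6),\qquad a=\tfrac43\ \ (n=7).
\end{equation}
In particular, $\Ric$ is a constant positive multiple of $g$.

We define the Riemannian isotropic curvature of an isotropic plane $v$ as
$\la\RR^gv,\bar v\ra/\|v\|^2$, so that it equals $1$ on the unit sphere.
Suppose that it is at least $1-a$. Then \eqref{I} holds by \eqref{special}, and
Theorem~\ref{rigidity} gives $\nabla\RR=0$. For $\omega\in\h$ and $X\in\R^n$,
the Killing form $B$ of the Lie algebra \eqref{bracket} satisfies
\[
B(\omega,X)=2\la\omega,X\hk\T\ra=0,\qquad
-B(X,X)=2\,\Ric(X,X)+2\,\|X\hk\T\|^2 .
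\]
So $-B$ restricts to a positive multiple of $g$. It is also positive definite
on $\h$, and the space is normal homogeneous. Conversely, suppose that $\nabla$
is the canonical connection of a normal homogeneous space. Then $\RR\geq0$, and
\eqref{special} gives $\RR^g\geq1-a$.

These spaces are known. In dimension six there are four homogeneous examples,
by Butruille \cite{Bu}. In dimension seven, \eqref{sec} gives $K\geq1/9$. The
classification of positively curved normal homogeneous spaces (\cite{Be2},
\cite{Wi1}) leaves $S^7$, $\mathrm{SO}(5)/\mathrm{SO}(3)$ and $N(1,1)$. Their
invariant nearly parallel structures are listed in \cite{FKMS}, and the normal
ones are described in \cite{AS}. In all these cases $\nabla$ is the canonical
connection of a normal metric. Thus we have proved:

\begin{thm}\label{sixseven}
Let $M^n$ be compact and simply connected, with $\Ric^g=(n-1)g$.
\begin{enumerate}
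\item A strict nearly K\"ahler manifold $M^6$ has Riemannian isotropic
curvature $\geq-1/2$ if and only if it is one of the homogeneous spaces $S^6$,
$S^3\times S^3$, $\C\mathrm{P}^3$ and $\mathrm{SU}(3)/T^2$.
\item A nearly parallel $\mathrm{G}_2$-manifold $M^7$ has Riemannian isotropic
curvature $\geq-1/3$ if and only if it is the round sphere, the squashed
sphere, the Berger space $\mathrm{SO}(5)/\mathrm{SO}(3)$, or $N(1,1)$ with its
squashed $3$-Sasakian metric.
\end{enumerate}
\end{thm}

\begin{NB}
In dimension six, condition \eqref{I} follows from a bound on sectional
curvatures. The isotropic planes in $\su(3)^\C$ are the multiples of
$v=\frac12(X-iJX)\wedge(Y+iJY)$, with $X,JX,Y$ orthonormal. By
\eqref{special},
\[
\la\RR v,\bar v\ra\ =\ K(X,Y)+K(X,JY)-\tfrac12 .
\]
So $M^6$ is homogeneous if and only if $K(X,Y)+K(X,JY)\geq\Scal^g/60$ for all
such pairs.
\end{NB}

\begin{exa}
The constant $-1/3$ cannot be lowered. For pairwise coprime positive integers
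$p=(p_1,p_2,p_3)$, Boyer, Galicki and Mann \cite{BGM} constructed a
$3$-Sasakian $7$-manifold $\mathcal{S}(p)$ as a circle quotient of a
submanifold of $S^{11}$. Here $\mathcal{S}(1,1,1)=N(1,1)$. The squashed metric
of $\mathcal{S}(p)$ belongs to a nearly parallel $\mathrm{G}_2$-structure (see
\cite{FKMS}). The submanifold, the line field tangent to the circles and the
transverse metric depend smoothly on the ray of $p$ in $\R^3_+$. For
$p=(2r-1,2r,2r+1)$ and $r\to\infty$, the eigenvalues of $\RR^g$ therefore
converge uniformly to those of $N(1,1)$. Given $\epsilon>0$, almost all these
manifolds have isotropic curvature $\geq-1/3-\epsilon$. The group
$H^4(\mathcal{S}(p);\Z)$ has order $12r^2-1\equiv2\pmod 3$, so by \cite{BGM}
none of them is homotopy equivalent to a compact homogeneous space.
\end{exa}

\end{document}
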